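\documentclass[reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amssymb,mathtools}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\dd}{\mathop{}\!\mathrm{d}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Sol}{\mathcal{S}}
\newcommand{\eps}{\varepsilon}
\newcommand{\HIp}{{H_{\mathrm{I}}^{+}}}
\newcommand{\HIIp}{{H_{\mathrm{II}}^{+}}}
\newcommand{\HIIIA}{{H_{\mathrm{III}}^{A}}}

\title[Regularity and classification of independence-preserving maps]
{Independence-Preserving Maps: Automatic Regularity and the
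Classification in Maximal Rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
This paper removes the regularity assumptions from Gyotoku's web-geometric
characterization of independence preservation and establishes the
classification conjectured in that work.

Consider a real-analytic diffeomorphism $F(x,y)=(u,v)$ between products of
intervals such that neither $u$ nor $v$ is constant on a horizontal or vertical
line. If $F$ sends a product of $\sigma$-finite measures to a product, then
either all four factors are purely atomic, or all four have positive
real-analytic densities and are governed by the Abelian relations of the web
$(x,y,u,v)$. The condition on $F$ is also necessary. For probability measures
and a nonsingular web, the atomic alternative consists of point masses only.

The maps admitting a three-parameter family of such densities are then
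determined. Each of them is a quadrirational map attached to a pair of conics,
up to coordinatewise reparametrization. If the family contains probability laws,
the map is equivalent to a linear map, the Lukacs map or its inverse, a
Koudou--Vallois map, the Hamza--Vallois map, or one of the Yang--Baxter maps
$\HIp$, $\HIIp$, $\HIIIA$.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:introduction}

Several classical families of laws are singled out by the requirement that
independent random variables $X$ and $Y$ stay independent after a transformation
$(U,V)=F(X,Y)$. The first instances are the Gaussian laws \cite{Kac39,Ber41} and
the gamma laws \cite{Luk55}. Later examples include the Matsumoto--Yor property
\cite{MY01,LW00}, its variants found by Koudou and Vallois \cite{KV12}, and a
property of Kummer and gamma laws due to Hamza and Vallois \cite{HV16}.

Sasada and Uozumi \cite{SU24} added the Yang--Baxter maps $\HIp$, $\HIIp$ and
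$\HIIIA$ of \cite{PSTV10} to this list and derived most of the earlier examples
from them. Characterizations that do not presuppose densities are available for
many individual maps \cite{LW00,PW18,LW24,KW25,KLPW25}. Their proofs rely on
integral transforms or moment identities tailored to the map.

A general statement was obtained by Gyotoku \cite{Gyo26}. It concerns a
real-analytic diffeomorphism $F\colon I_X\times I_Y\to I_U\times I_V$ whose web
$\W_F=(x,y,u,v)$ is nonsingular, and the equation
\begin{equation}\label{eq:ip}
    F_\#(\mu_X\otimes\mu_Y)\propto\mu_U\otimes\mu_V .
\end{equation}
Given one solution equivalent to Lebesgue measure, the solutions with positive
continuous densities relative to it are parametrized by the space $\A(\W_F)$ of
Abelian relations, which has dimension at most three. It is conjectured in
\cite{Gyo26} that web geometry leads to a complete classification of the maps
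with three parameters.

The present paper has two main results. Theorem~\ref{thm:regularity} shows that
no regularity of the measures has to be assumed. Unless all four measures in
\eqref{eq:ip} are purely atomic, they have positive real-analytic densities.
Nonsingularity of the web is replaced by the weaker condition that its
foliations share no leaf, and this condition is necessary. For a nonsingular
web, the theorem describes all nondegenerate probability solutions of
\eqref{eq:ip}. The main difficulty is to exclude singular continuous measures.
This is done by comparing the local oscillations of the four quantile functions.

Theorem~\ref{thm:classification} is the conjectured classification, proved with
no assumption on the web. As proposed in \cite{Gyo26}, it starts from the plane
quartic attached to a web of maximal rank. A monodromy argument shows that the
existence of preserved densities forces the quartic to split into two conics,
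each carrying one input and one output. Hence $F$ is given by the construction
of Adler, Bobenko and Suris \cite{ABS04}, with degenerate conics allowed. An
analysis of the real configurations then produces the list of normal forms. The
maps in the list that preserve probability laws were all known; the new
assertion is that there are no others. In the three-parameter case, this
explains the link with Yang--Baxter maps, whose origin was asked for in
\cite{SU24}.

Section~\ref{sec:applications} also settles a second conjecture of \cite{Gyo26},
on the maps $(\phi(x+y),\psi(x)-\phi(x+y))$. It holds on $(0,\infty)^2$ and
fails on general intervals. Maps of rank at most two are covered by
Theorem~\ref{thm:regularity} but are not classified here.

\section{The web-geometric framework for arbitrary measures}\label{sec:framework}

\subsection{Webs, common leaves and Abelian relations}

Throughout, $F(x,y)=(u,v)$ is a real-analytic diffeomorphism from
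$I_X\times I_Y$ onto $I_U\times I_V$, where the $I_T$ are open intervals, and
$J_F$ is its Jacobian determinant. The index $T$ runs over $\{X,Y,U,V\}$. All
measures $\mu_T$ are nonzero $\sigma$-finite Borel measures on $I_T$. As in
\cite{Gyo26}, $F$ \emph{preserves their independence} if \eqref{eq:ip} holds,
where $\propto$ denotes equality up to a positive factor. The words ``by
symmetry'' refer to interchanging $x$ and $y$, interchanging $u$ and $v$, and
replacing $F$ by $F^{-1}$.

\begin{definition}
The web $\W_F=(x,y,u,v)$ is \emph{nonsingular} at a point if the four
differentials are pairwise independent there, that is, $u_xu_yv_xv_y\neq0$. It
is nonsingular if this holds everywhere. The map $F$ has a \emph{common leaf} if
$u$ or $v$ is constant on some line $\{x_0\}\times I_Y$ or $I_X\times\{y_0\}$.

Consider quadruples of real-analytic functions on the intervals $I_T$, modulo
additive constants. Let $\A(\W_F)$ consist of those for which
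$\Phi_X(x)+\Phi_Y(y)+\Phi_U(u)+\Phi_V(v)$ is constant; its dimension is the
\emph{rank} of $\W_F$. Let $\Sol(F)$ consist of those satisfying
\begin{equation}\label{eq:psi}
    \psi_X(x)+\psi_Y(y)-\psi_U(u)-\psi_V(v)=\log|J_F|+(\text{constant}).
\end{equation}
\end{definition}

The set $\Sol(F)$ is empty or an affine space of dimension $\dim\A(\W_F)$. By
analyticity, $F$ has a common leaf exactly when it maps some axis-parallel
segment to an axis-parallel segment. This property is therefore shared by $F$
and $F^{-1}$. If there is no common leaf, $\W_F$ is nonsingular on a dense open
set.

The next lemma combines Bol's bound and Lie's algebraization theorem; see
\cite{BB38,CG78,PP15}.

\begin{lemma}\label{lem:lie}
A germ of nonsingular holomorphic planar $4$-web has rank at most three. If its
rank is three, there are a reduced quartic $\Gamma\subset\mathbb{CP}^2$ and a
germ of biholomorphism $\ell$ onto an open set of lines transverse to $\Gamma$,
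such that the four points of $\ell\cap\Gamma$ are first integrals of the four
foliations.
\end{lemma}

In particular, $\dim\A(\W_F)\le3$ as soon as $\W_F$ is nonsingular at one point.
The following fact is also standard; compare \cite{Pir06}.

\begin{lemma}\label{lem:ode}
Let $h_1,\dots,h_4,g$ be analytic functions on a ball in $\R^2$ or
$\mathbb{C}^2$, with $\dd h_i\wedge\dd h_j\ne0$ everywhere for $i\ne j$. Suppose
that $\sum_i\chi_i(h_i)=g$ near a point, where the $\chi_i$ are smooth in the
real case and holomorphic in the complex case. Then the germs $\chi_i\circ h_i$
are analytic and extend analytically to the ball.
\end{lemma}

\begin{proof}
Let $\mathbf w=(\chi_i^{(k)}\circ h_i)_{1\le i\le4,\,0\le k\le2}$.
Differentiating the equation three times expresses
$\sum_i\chi_i'''(h_i)(\dd h_i)^3$ as an affine function of $\mathbf w$ with
analytic coefficients. The cubes $(\dd h_i)^3$ form a basis of the binary cubic
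forms. Hence $\dd\mathbf w=\mathbf M\mathbf w+\mathbf b$, where the entries of
$\mathbf M$ and $\mathbf b$ are analytic $1$-forms on the ball. Solving this
linear system along the rays from the given point proves the claim.
\end{proof}

\subsection{Absolute continuity}

In this subsection $F$ has no common leaf, and the $\nu_T$ are probability
measures on $I_T$ such that
\begin{equation}\label{eq:equiv}
    F_\#(\nu_X\otimes\nu_Y)\ \text{ and }\ \nu_U\otimes\nu_V
    \ \text{ have the same null sets.}
\end{equation}

\begin{lemma}\label{lem:atoms}
If one of the $\nu_T$ has an atom, then all four are purely atomic.
\end{lemma}

\begin{proof}
By symmetry, let $y_0$ be an atom of $\nu_Y$. The curve $F(I_X\times\{y_0\})$
meets every horizontal or vertical line in a countable set. By Fubini's theorem,
the restriction of $\nu_U\otimes\nu_V$ to this curve is carried by the countably
many points both of whose coordinates are atoms. By \eqref{eq:equiv}, $\nu_X$ is
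purely atomic. In particular it has an atom, so $\nu_Y$ is purely atomic too.
Then $\nu_U\otimes\nu_V$ is carried by a countable set.
\end{proof}

For positive nondecreasing functions $k_1,k_2$ of a small variable $\eps>0$,
write $k_1\preceq k_2$ if there is $L\ge1$ such that
$k_1(\eps)\le Lk_2(L\eps)$ for all small $\eps$. This relation is transitive. It
can be tested with integer $L$ and with $\eps=2^{-n}$, so the sets defined by it
below are measurable. For a strictly increasing $q\colon(0,1)\to\R$, put
\[
    \omega_q(s,\eps)=q(s+\eps)-q(s-\eps).
\]
The next lemma is in the spirit of Mattila's density theorems on the line
\cite{Mat79}, but it measures length as a function of mass.

\begin{lemma}\label{lem:quantile}
Suppose that there is a function $k$ with
$k\preceq\omega_q(s,\cdot)\preceq k$ for almost every $s$. Then the image of
Lebesgue measure under $q$ is absolutely continuous.
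\end{lemma}

\begin{proof}
The inequality $\int_{q^{-1}(N)}q'\le|N|$ holds for open intervals $N$, hence
for all Borel sets. It therefore suffices to show that $q'>0$ almost everywhere.
Otherwise there are a compact set $E$ of positive measure and constants $L\ge1$,
$\eps_0>0$ such that
\begin{equation}\label{eq:uniform}
    q'(s)=0,\qquad \omega_q(s,\eps)\le Lk(L\eps),\qquad
    k(\eps)\le L\omega_q(s,L\eps)
\end{equation}
for $s\in E$ and $\eps\le\eps_0$. The first and third relations give
$k(\eps)=o(\eps)$. Since $E$ is covered by $O(1/\eps)$ intervals
$(s-\eps,s+\eps)$ with $s\in E$, the second relation shows that $E$ is null for
the Stieltjes measure $\dd q$.

By nearly maximizing $k(\eps)/\eps$ on short intervals $(0,\delta]$, one finds a
sequence of numbers $r\to0$ such that
\[
    k(\eps)/\eps\le2k(r)/r\qquad(0<\eps\le r).
\]
Let $s_0\in E$ be a Lebesgue density point of $E$. For small $r$ in this
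sequence, choose $a\in E\cap[s_0-2Lr,s_0-Lr]$ and $b\in E\cap[s_0+Lr,s_0+2Lr]$.
The components $J$ of $[a,b]\setminus E$ have endpoints in $E$ and total length
$o(r)$. In particular $L|J|\le r$. Since $q$ is continuous at $a$ and $b$ and
$\dd q(E)=0$, \eqref{eq:uniform} yields
\[
    k(r)\le L\bigl(q(b)-q(a)\bigr)=L\sum_J\dd q(J)
    \le L^2\sum_Jk(L|J|)\le 2L^3\,\frac{k(r)}{r}\sum_J|J|.
\]
The right-hand side is $o(k(r))$, a contradiction.
\end{proof}

\begin{lemma}\label{lem:ac}
If the $\nu_T$ have no atoms, then they are absolutely continuous.
\end{lemma}

\begin{proof}
Let $G_T$ be the distribution function of $\nu_T$, and let
$q_T(s)=\min\{t:G_T(t)\ge s\}$ for $0<s<1$. Then $q_T$ is strictly increasing,
$G_T\circ q_T$ is the identity, and $q_T$ sends Lebesgue measure to $\nu_T$. The
range $D_T$ of $q_T$ is a Borel set of full $\nu_T$-measure. For $t\in D_T$ put
$\omega_T[t]=\omega_{q_T}(G_T(t),\cdot)$. The main step is to prove that
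\begin{equation}\label{eq:compare}
    \omega_X[x]\preceq\omega_U[u(x,y)]
    \quad\text{for $\nu_X\otimes\nu_Y$-almost every $(x,y)$.}
\end{equation}

Write $h=u(\cdot,y)$. By \eqref{eq:equiv}, for $\nu_Y$-almost every $y$ the set
$S=\{s:h(q_X(s))\in D_U\}$ has full Lebesgue measure. Fix such a $y$ and put
$m=G_U\circ h\circ q_X$, so that
\[
    h\circ q_X=q_U\circ m\quad\text{on }S.
\]
The function $h$ is analytic and nonconstant. Thus, for all but countably many
$s$, the function $q_X$ is continuous at $s$ and $h'(q_X(s))\neq0$. Near each
such point $m$ is monotone. Hence $m$ is differentiable almost everywhere. For
almost every $s\in S$ there is consequently an $L\ge1$ such that
\[
    |m(s')-m(s)|\le L|s'-s|,\qquad
    |q_X(s'')-q_X(s')|\le L\,|h(q_X(s''))-h(q_X(s'))|
\]
for all $s',s''$ near $s$. For small $\eps$, take $s'\in S\cap(s-2\eps,s-\eps)$
and $s''\in S\cap(s+\eps,s+2\eps)$. Then
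\[
    \omega_{q_X}(s,\eps)\le L\,|q_U(m(s''))-q_U(m(s'))|
    \le L\,\omega_{q_U}(m(s),2L\eps).
\]
This proves \eqref{eq:compare}.

By symmetry and \eqref{eq:equiv}, almost every $(x,y)$ satisfies
\[
    \omega_X[x]\preceq\omega_U[u]\preceq\omega_Y[y]
    \preceq\omega_U[u]\preceq\omega_X[x].
\]
Fix a $y$ for which this holds for $\nu_X$-almost every $x$.
Lemma~\ref{lem:quantile} with $k=\omega_Y[y]$ shows that $\nu_X$ is absolutely
continuous. The other three measures are treated by symmetry.
\end{proof}

\subsection{The density equation}

The passage from measurable to positive continuous densities uses a
Steinhaus-type argument that is familiar in the theory of functional equations;
see \cite{Jar05,JLM12}.

\begin{lemma}\label{lem:continuous}
If $F$ has no common leaf and preserves the independence of absolutely
continuous measures $\mu_T$, then these have positive continuous densities.
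\end{lemma}

\begin{proof}
Let $K\subset I_Y$ be a compact interval and $g$ a real Borel function on $I_U$.
The map $x\mapsto g(u(x,\cdot))$ is continuous for convergence in measure on
$K$. Indeed, $u_y(x_0,\cdot)$ has finitely many zeros in $K$. After deleting
small neighborhoods of them, finitely many intervals remain, on which $|u_y|$ is
bounded below uniformly for $x$ near $x_0$. There, preimages under $u(x,\cdot)$
of sets of small measure are uniformly small, so Lusin's theorem reduces the
claim to continuous $g$. The same holds for $v$.

Let $\rho_T$ be finite Borel densities. For some $c>0$,
\[
    \rho_X(x)\rho_Y(y)=c\,\rho_U(u)\rho_V(v)|J_F|\quad\text{almost everywhere.}
\]
Put $E_T=\{\rho_T>0\}$ and choose $K$ with $|K\cap E_Y|>0$. For almost every
$x$,
\[
    |K\cap E_Y|\,\mathbf 1_{E_X}(x)
    =\int_K\mathbf 1_{E_U}(u(x,y))\,\mathbf 1_{E_V}(v(x,y))\dd y .
\]
The right-hand side is continuous on the interval $I_X$. Hence $\mathbf 1_{E_X}$
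is almost everywhere constant, and the constant is $1$ because $\mu_X\ne0$. By
symmetry, all the $\rho_T$ may be taken positive everywhere. Now
\[
    \arctan\rho_X(x)
    =\frac1{|K|}\int_K\arctan\frac{c\,\rho_U(u)\rho_V(v)|J_F|}{\rho_Y(y)}\dd y
\]
for almost every $x$. The right-hand side is continuous with values in
$(0,\pi/2)$. This proves the claim for $\mu_X$, and symmetry gives the rest.
\end{proof}

\begin{theorem}\label{thm:regularity}
Let $F$ have no common leaf, and let the $\mu_T$ be nonzero $\sigma$-finite
Borel measures that are not all purely atomic. Then $F$ preserves their
independence if and only if
\[
    \mu_T(\dd t)\propto e^{\psi_T(t)}\dd t\quad\text{for some }
    (\psi_X,\psi_Y,\psi_U,\psi_V)\in\Sol(F).
\]
In particular, the densities are positive and real-analytic, and their
logarithms range over an affine space of dimension $\dim\A(\W_F)\le3$.

If $\W_F$ is nonsingular and the measures are finite, it is enough to assume
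that they are not all point masses.
\end{theorem}

\begin{proof}
Sufficiency is the change-of-variables formula. Conversely, assume
\eqref{eq:ip}. Probability measures $\nu_T$ equivalent to the $\mu_T$ satisfy
\eqref{eq:equiv}. By Lemmas~\ref{lem:atoms}, \ref{lem:ac} and
\ref{lem:continuous}, the $\mu_T$ have continuous logarithmic densities
$\psi_T$. These satisfy \eqref{eq:psi} everywhere, and it remains to show that
they are analytic.

Let $(x_0,y_0)$ be a nonsingular point of $\W_F$. Integrate \eqref{eq:psi} in
$y$ against a smooth function of integral one supported near $y_0$. Taking $u$
and $v$ as integration variables in the terms containing $\psi_U$ and $\psi_V$
shows that $\psi_X$ is smooth near $x_0$. By symmetry, all four functions are
smooth near the corresponding points, and by Lemma~\ref{lem:ode} they are
analytic there. Since $u_xu_yv_xv_y(\cdot,y_0)$ has only countably many zeros,
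$\psi_X$ is analytic outside a countable set. So are the other $\psi_T$. For an
arbitrary $x_1$, the functions $u(x_1,\cdot)$ and $v(x_1,\cdot)$ have countable
fibers. Hence there is a $y_1$ such that $\psi_U$ and $\psi_V$ are analytic at
$u(x_1,y_1)$ and $v(x_1,y_1)$. Equation \eqref{eq:psi} with $y=y_1$ shows that
$\psi_X$ is analytic at $x_1$. Symmetry completes the proof of the first
assertion.

Now let $\W_F$ be nonsingular and let the $\mu_T$ be finite, purely atomic and
satisfy \eqref{eq:ip}. Let $n_T<\infty$ be the number of atoms of $\mu_T$ of
maximal mass. The map $F$ matches the heaviest atoms of the two products, so
$n_Xn_Y=n_Un_V$. Each partial derivative of $F$ has constant sign, so $u$ and
$v$ each take at least $n_X+n_Y-1$ values on an $n_X\times n_Y$ grid. Thus
$n_Xn_Y\ge(n_X+n_Y-1)^2$, which forces $n_T=1$ for all $T$.

Let $(x_0,y_0)$ be the heaviest atom and $(u_0,v_0)$ its image. If there are
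other atoms, let $(x,y)$ be a heaviest one among them. Then $x=x_0$ or $y=y_0$,
since otherwise $(x,y_0)$ would be heavier. Likewise its image has $u=u_0$ or
$v=v_0$. This contradicts the strict monotonicity of $u$ and $v$ in each
variable. Hence all four measures are point masses.
\end{proof}

\begin{remark}
None of the hypotheses on leaves, finiteness and nonsingularity can be omitted.
If $u$ or $v$ is constant on $\{x_0\}\times I_Y$, then
$F_\#(\delta_{x_0}\otimes\mu_Y)$ is a product for every $\mu_Y$. The map
$(x+y,x+2y)$ has a nonsingular web and preserves the counting measure of $\Z^2$.
The diffeomorphism given by $v=y+\sin\pi x$ and $u=x+\sin\pi v$ has no common
leaf and fixes every product law on $\Z^2$.
\end{remark}

\begin{remark}
Lemmas~\ref{lem:atoms}, \ref{lem:ac} and \ref{lem:continuous} use analyticity
only to know that the components of $F$ and $F^{-1}$ have isolated critical
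points along axis-parallel lines. For a $C^1$ diffeomorphism with
$u_xu_yv_xv_y\neq0$, the same proofs show that preserved probability measures
are all point masses or all have positive continuous densities.
\end{remark}

\section{Maps of maximal rank}\label{sec:classification}

\subsection{Pairs of conics and the normal forms}

Two maps are called \emph{equivalent} if they differ by real-analytic
reparametrizations of the four variables, possibly combined with the
interchanges $x\leftrightarrow y$ and $u\leftrightarrow v$. An equivalence
induces an affine bijection between the sets $\Sol(F)$.

The following construction is that of \cite[Section~2]{ABS04}, with line pairs
allowed. Let $Q_1,Q_2$ be reduced conics without a common component, and put
$\Gamma=Q_1\cup Q_2$. If $Q_1$ is smooth, let $\Gamma_X=\Gamma_U=Q_1$. Otherwise
let $\Gamma_X$ and $\Gamma_U$ be its two lines. Define $\Gamma_Y,\Gamma_V$ from
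$Q_2$ in the same way. The line through general points $p_X\in\Gamma_X$ and
$p_Y\in\Gamma_Y$ meets $Q_1$ again at $p_U$ and $Q_2$ again at $p_V$. This
defines a birational map
\[
    R\colon\Gamma_X\times\Gamma_Y\dashrightarrow\Gamma_U\times\Gamma_V,
    \qquad R(p_X,p_Y)=(p_U,p_V),
\]
whose inverse is given by the same rule.

\begin{lemma}\label{lem:R}
If $p\in\Gamma_X$ and $p'\in\Gamma_Y$ are smooth points of $\Gamma$, then $R$ is
regular at $(p,p')$, and neither component of $R(p,\cdot)$ is constant.
\end{lemma}

\begin{proof}
The points are distinct and their line is not a component of $\Gamma$, so the
residual intersections are regular. Since $p\notin\Gamma_Y$, the line $pp'$
moves with $p'$. A constant component of $R(p,\cdot)$ would lie on all these
lines and so equal $p$. All these lines would then be tangent to $\Gamma$ at the
smooth point $p$, which is impossible.
\end{proof}

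When the $\Gamma_T$ are real, let $\Gamma_T^\circ$ be the set of real points of
$\Gamma_T$ that are smooth on $\Gamma$.

\begin{definition}
Let $Q_1$ be a smooth real conic with real points. Let $Q_2$ be another such
conic or a pair of real lines, with no real point on $Q_1$. Then $R$ is a
diffeomorphism $\Gamma_X^\circ\times\Gamma_Y^\circ\to
\Gamma_U^\circ\times\Gamma_V^\circ$ between tori or cylinders. A lift
$\R^2\to\R^2$ of it to the universal covers is a \emph{periodic conic map}.
\end{definition}

For distinct $\alpha,\beta>0$, the maps $\HIp$, $\HIIp$ and $\HIIIA$ are the
cases $(\kappa,\tau)=(1,1)$, $(1,0)$ and $(0,0)$ of
\begin{equation}\label{eq:H}
    H(x,y)=\Bigl(
    \frac y\alpha\,
    \frac{\kappa\beta+\alpha x+\beta y+\tau\alpha\beta xy}{\kappa+x+y+\tau\beta xy},\
    \frac x\beta\,
    \frac{\kappa\alpha+\alpha x+\beta y+\tau\alpha\beta xy}{\kappa+x+y+\tau\alpha xy}
    \Bigr).
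\end{equation}

\begin{theorem}\label{thm:classification}
Let $F$ be any real-analytic diffeomorphism between products of open intervals.
The set $\Sol(F)$ is a three-dimensional affine space if and only if $F$ is
equivalent to one of the following maps, where those in
\textup{(ii)}--\textup{(v)} act on $(0,\infty)^2$:
\begin{enumerate}
\item[(i)] $L_\lambda(x,y)=(x+y,\,x-\lambda y)$ on $\R^2$, with
$\lambda\neq0,-1$;
\item[(ii)] the Lukacs map $G(x,y)=(x+y,\,x/y)$ or its inverse;
\item[(iii)] the Hamza--Vallois map
$M(x,y)=\bigl(\frac{y}{1+x},\,x+\frac{xy}{1+x}\bigr)$;
\item[(iv)] the map $K_{a,b}$, with $a,b\ge0$, defined by
\[
    1/u=x+y+bxy,\qquad 1/x=u+v+auv;
\]
\item[(v)] $\HIp$, $\HIIp$ or $\HIIIA$, with distinct $\alpha,\beta>0$;
\item[(vi)] a periodic conic map.
\end{enumerate}
In case \textup{(i)} with $\lambda>0$ and in cases \textup{(ii)}--\textup{(v)},
the finite measures form a nonempty open part of the family. In the remaining
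cases the family contains no quadruple of finite measures.
\end{theorem}

The map $K_{0,0}$ is the Matsumoto--Yor map, and the $K_{a,b}$ are rational
forms of the maps of \cite{KV12}; see Corollary~\ref{cor:KV}. The parameters in
the list are not reduced modulo rescaling.

The proof uses the following formulas, of which \eqref{eq:abel} is Abel's
theorem. Let $\Gamma=\{f=0\}$ be a reduced quartic, written in general affine
coordinates $(z,w)$, and put $\theta=\dd z/f_w$ on $\Gamma$. Let the line
$w=mz+n$ meet $\Gamma$ at four distinct points $p_T=(z_T,w_T)$, and put
$P(z)=f(z,mz+n)=c\prod_T(z-z_T)$. Differentiating $P(z_T)=0$ gives
\[
    \theta_T:=p_T^*\theta=-\frac{z_T\dd m+\dd n}{P'(z_T)}.
\]
Since $\sum_Tz_T^k/P'(z_T)=0$ for $k=0,1,2$, it follows that
\begin{equation}\label{eq:abel}
    \sum_T(1,z_T,w_T)\,\theta_T=0 .
\end{equation}
These three Abelian relations are independent, because the four branches do not
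lie on one line. Moreover,
\begin{equation}\label{eq:wedge}
    (z_X-z_Y)\,\theta_X\wedge\theta_Y=(z_U-z_V)\,\theta_U\wedge\theta_V,
\end{equation}
because both sides equal
$-\dd m\wedge\dd n/\bigl(c^2(z_X-z_U)(z_X-z_V)(z_Y-z_U)(z_Y-z_V)\bigr)$.

\begin{proof}[Proof of sufficiency and of the assertions on finiteness]
No listed map has an identically vanishing partial derivative, so each has rank
at most three. The Jacobian of $L_\lambda$ is constant. The maps (ii)--(v)
satisfy $|J_F|=uv/(xy)$, so they preserve the measures $\dd t/t$. Put
$\Lambda_c(t)=c^{-1}\log(1+ct)$ and $\Lambda_0(t)=t$. Three independent Abelian
relations are given by the following identities, after taking logarithms of the
multiplicative ones:
\begin{align*}
    L_\lambda:\quad& x+y=u,\quad x-\lambda y=v,\quad
        (1+\lambda)(x^2+\lambda y^2)=\lambda u^2+v^2;\\
    G:\quad& x+y=u,\quad x=uv/(1+v),\quad y=u/(1+v);\\
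    M:\quad& x+y=u+v,\quad x=v/(1+u),\quad y/(1+x)=u;\\
    K_{a,b}:\quad& \Lambda_b(x)+\Lambda_b(y)=\Lambda_b(1/u),\quad
        \Lambda_a(1/x)=\Lambda_a(u)+\Lambda_a(v),\\
        & (b+1/x)\,y=(a+1/u)\,v.
\end{align*}
For $H$, the relations given in \cite[Section~3.1]{Gyo26} can be recombined as
\begin{equation}\label{eq:Hrel}
\begin{aligned}
    \Lambda_\tau(\alpha x)+\Lambda_\tau(\beta y)
        &=\Lambda_\tau(\alpha u)+\Lambda_\tau(\beta v),\\
    -\Lambda_\kappa(1/x)-\Lambda_\kappa(1/y)
        &=-\Lambda_\kappa(1/u)-\Lambda_\kappa(1/v),\\
    \log\frac{\alpha x}{1+\tau\alpha x}-\log(\kappa+y)
        &=-\log(\kappa+u)+\log\frac{\beta v}{1+\tau\beta v}.
\end{aligned}
\end{equation}
The finite members of the families for $H$ are listed in the same place. For the
other maps, the densities and the conditions for finiteness are
\[
\renewcommand{\arraystretch}{1.35}
\begin{array}{c|c|c|c}
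    &\mu_X&\mu_Y&\text{finite if and only if}\\ \hline
    L_\lambda&e^{px-rx^2}&e^{qy-\lambda ry^2}&r>0,\ \lambda>0\\
    G&x^{q-1}e^{-px}&y^{r-1}e^{-py}&p,q,r>0\\
    M&x^{q-1}(1+x)^{-r}e^{-px}&y^{r-1}e^{-py}&p,q,r>0\\
    K_{a,b}&\frac{(1+bx)^r}{x^{r+1}}e^{-p\Lambda_b(x)-q\Lambda_a(1/x)}
        &y^{r-1}e^{-p\Lambda_b(y)}&r>0,\ p>br,\ q>ar
\end{array}
\]

In case (vi), write $Q_i=\{f_i=0\}$ and $f=f_1f_2$. Consider the densities
$|f_2|^{1/2}|\theta|$ on $Q_1$ and $|f_1|^{1/2}|\theta|$ on $Q_2$. Up to
constants, a change of affine chart multiplies $\theta$ by a ratio $l$ of linear
forms and $f_i$ by $l^{-2}$. Hence these densities are positive and analytic on
all of $\Gamma_T^\circ$, and $\theta,z\theta,w\theta$ are regular there.
Factoring $f_1$ and $f_2$ along the line gives
\[
    \frac{f_2(p_X)f_1(p_Y)}{f_2(p_U)f_1(p_V)}=\frac{(z_X-z_Y)^2}{(z_U-z_V)^2}.
\]
By \eqref{eq:wedge}, $R$ preserves the independence of these densities. On the
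universal covers, \eqref{eq:abel} integrates to three Abelian relations, so
$\dim\Sol(F)=3$. For every member of the family, the deck transformation of
$I_X$ multiplies $\mu_X$ by a constant. Therefore $\mu_X$ is infinite.
\end{proof}

\subsection{Splitting of the quartic}

For the rest of this section, assume $\dim\Sol(F)=3$. If one of
$u_x,u_y,v_x,v_y$ vanished identically, an output would be a function of a
single input, and $\A(\W_F)$ would be infinite-dimensional. So $\W_F$ has a
nonsingular point, which is fixed as a base point. Apply Lemma~\ref{lem:lie} to
the complexified germ there. It gives a quartic $\Gamma$ and collinear points
$p_X(x),p_Y(y),p_U(u),p_V(v)$ on it.

Let $\Phi_T\colon I_T\to\R^3$ collect the $T$-components of a basis of
$\A(\W_F)$. By the rank bound, this basis and \eqref{eq:abel} span the same
complex space of germs. After a projective transformation, therefore,
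$p_T=[\Phi_T']$. Cancelling common zeros of the entries of $\Phi'_T$ extends
$p_T$ to a nonconstant analytic map $I_T\to\mathbb{RP}^2$. Its image lies in an
irreducible component $\Gamma_T$ of $\Gamma$, which is consequently real. A
component of degree $d$ equals $\Gamma_T$ for exactly $d$ indices $T$.

\begin{lemma}\label{lem:split}
One has $\Gamma_X\neq\Gamma_Y$ and $\Gamma_U\neq\Gamma_V$.
\end{lemma}

\begin{proof}
Choose affine coordinates such that $z$ is a local coordinate on $\Gamma$ at the
four base points. Let $\Sigma\subset\Gamma$ be the finite set of points that are
singular, at infinity, or critical for $z$. By \eqref{eq:psi} and the chain
rule, there are holomorphic germs $\chi_T$ with
\begin{equation}\label{eq:logD}
    \sum_T\chi_T(z_T)=\log D,\qquad
    D=\frac{\partial(z_U,z_V)}{\partial(z_X,z_Y)}.
\end{equation}
By symmetry, it suffices to exclude $\Gamma_X=\Gamma_Y$. In that case, let
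$\Omega\subset\Gamma_X\times\Gamma_X$ be the set of pairs of distinct points
whose line meets $\Gamma$ at four distinct points outside $\Sigma$. It is
Zariski open in an irreducible surface, hence connected. Locally on $\Omega$ the
functions $z_T$ define a nonsingular web. By Lemma~\ref{lem:ode}, each term
$\chi_T(z_T)$ continues analytically along every path in $\Omega$. It remains
locally a function of $z_T$, and \eqref{eq:logD} remains valid.

The curve $\Gamma_X$ has degree at least two. Its tangent at a general point
$p_0$ has contact of order exactly two, meets $\Gamma$ at two further distinct
points, and avoids $\Sigma$. Let $\mathbb B$ be a small ball about $(p_0,p_0)$
in the coordinates $(z_X,z_Y)$, and let $\Delta$ be its diagonal. Then
$\mathbb B\setminus\Delta\subset\Omega$. The chord, and hence $z_U$ and $z_V$,
are symmetric holomorphic functions on $\mathbb B$. Thus $D$ is holomorphic on
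$\mathbb B$ and vanishes exactly on $\Delta$. So $\log D$ has nontrivial
monodromy along the generator of $\pi_1(\mathbb B\setminus\Delta)\cong\Z$.

Each $z_T$ has nonzero derivative along $\Delta$ at the center. This is clear
for $z_X$ and $z_Y$. For $z_U$, write the curve near $p_0$ as $w=g(z)$. At
$z_X=z_Y=s$ one has $w_U=g(s)+g'(s)(z_U-s)$. If $\dd z_U/\dd s=0$, then also
$\dd w_U/\dd s=0$, so $g''(s)(z_U-s)=0$, contrary to the choice of $p_0$. The
same applies to $z_V$.

Hence $(z_T,z_X-z_Y)$ is a coordinate system near the center for every $T$. At a
point close to the center, the generator of the fundamental group can therefore
be represented by a loop on which $z_T$ is constant. The germ $\chi_T(z_T)$ is
unchanged along this loop. All four terms on the left of \eqref{eq:logD} thus
have trivial monodromy, a contradiction.
\end{proof}

By Lemma~\ref{lem:split}, every component of $\Gamma$ is a line or a conic, and
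a conic component carries one input and one output. After interchanging $u$ and
$v$ if necessary, $Q_1=\Gamma_X\cup\Gamma_U$ and $Q_2=\Gamma_Y\cup\Gamma_V$ are
reduced conics without a common component. By analytic continuation,
\begin{equation}\label{eq:conj}
    (p_U\times p_V)\circ F=R\circ(p_X\times p_Y)
\end{equation}
wherever the right-hand side is regular.

\begin{lemma}\label{lem:cover}
Each $p_T$ is a universal covering of a connected component of $\Gamma_T^\circ$.
\end{lemma}

\begin{proof}
In general affine coordinates, $\theta|_{\Gamma_T}$ has a pole at every singular
point of $\Gamma$ on $\Gamma_T$. But $p_T^*\theta$ is a linear combination of
the entries of $\dd\Phi_T$, so it has no pole on $I_T$. Hence $p_T$ takes values
in $\Gamma_T^\circ$. By Lemma~\ref{lem:R} and symmetry, $F$ has no common leaf,
and $R$ is a local diffeomorphism at every point $(p_X(x),p_Y(y))$.

Suppose that $p_X'(x_0)=0$. Taking Jacobians in \eqref{eq:conj} gives
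$p_U'(u)\,p_V'(v)=0$ on $\{x_0\}\times I_Y$. Since $p_U$ and $p_V$ have
countably many critical points, $u$ or $v$ is constant on this line, a
contradiction. By symmetry, all $p_T$ are immersions. Thus each $I_T$ can be
identified with an open interval in the universal cover of the circle
$\Gamma_T(\R)$.

Suppose that $I_X$ has a finite end lying over a point $p\in\Gamma_X^\circ$. As
$x$ tends to this end with $y$ fixed, \eqref{eq:conj} shows that $F(x,y)$
converges to a point over $R(p,p_Y(y))$. The limit is on the boundary of
$I_U\times I_V$, because $F$ is a homeomorphism. So for every $y$, one component
of $R(p,p_Y(y))$ lies in a fixed finite set. This contradicts Lemma~\ref{lem:R}.
By symmetry, every finite end of every $I_T$ lies over a singular point of
$\Gamma$, which proves the lemma.
\end{proof}

\subsection{The real configurations}

\begin{proof}[Proof of necessity in Theorem~\ref{thm:classification}]
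If some $\Gamma_T^\circ$ is a whole circle, then $\Gamma_T$ is a smooth conic
with no real point on the other conic. By Lemma~\ref{lem:cover}, $F$ is then
equivalent to a periodic conic map. Otherwise each $I_T$ is identified with an
arc of $\Gamma_T(\R)$ between consecutive singular points of $\Gamma$, and $F$
is identified with $R$. By continuity, $R$ maps
$\overline{I_X}\times\overline{I_Y}$ into $\overline{I_U}\times\overline{I_V}$
wherever it is regular, and similarly for $R^{-1}$. This will be called the
\emph{boundary rule}.

\smallskip\noindent\emph{Case 1: $\Gamma$ consists of four lines.}
Choose projective parameters $x,y$ on $\Gamma_X,\Gamma_Y$ that equal $\infty$ at
$\Gamma_X\cap\Gamma_Y$. They are affine coordinates on the dual plane, and the
level sets of $u$ and $v$ are the lines through the points dual to $\Gamma_U$
and $\Gamma_V$.

If all four lines are concurrent, these two points are at infinity and all
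$I_T=\R$. This gives (i).

If exactly three are concurrent, assume by symmetry that they are
$\Gamma_X,\Gamma_Y,\Gamma_U$. One can normalize to $u=x+y$ and $v=x/y$, the
singular values of $x,y,u$ being $0$ and $\infty$. Since $u$ does not vanish,
the half-lines $I_X$ and $I_Y$ have the same sign. This gives (ii).

If no three are concurrent, normalize to $u=x/y$ and $v=(1-x)/(1-y)$. The
singular values of each variable are $0,1,\infty$. Since $u\ne1$, one has
$I_X\neq I_Y$. Since $u=v$ would imply $x=y$, also $I_U\neq I_V$. The latter
excludes $\{I_X,I_Y\}=\{(-\infty,0),(1,\infty)\}$. Using $x\leftrightarrow y$
and $(x,y)\mapsto(1-x,1-y)$, one may assume $I_X=(1,\infty)$ and $I_Y=(0,1)$.
Substituting $(1+x,\,1/(1+y),\,1+1/u,\,-1/v)$ for $(x,y,u,v)$ gives $K_{1,1}$.

\smallskip
In the remaining cases one may assume that $Q_1$ is smooth. For $p\notin Q_1$,
let $\sigma_p$ be the involution of $Q_1$ cut out by the lines through $p$.

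The arcs $I_X$ and $I_U$ are disjoint. Indeed, otherwise they coincide, and for
$p\in I_Y\cup I_V$ the involution $\sigma_p$ maps this arc onto itself. A
nontrivial involution of an interval exchanges its ends. So $I_Y$ and $I_V$ both
lie on the line joining the endpoints, or on the tangent if the endpoints
coincide. This is impossible, since a line is $\Gamma_T$ for only one $T$.

In particular, $I_X$ and $I_U$ each have two distinct endpoints. So do $I_Y$ and
$I_V$. If $Q_2$ is smooth, this follows in the same way. If $Q_2$ is a line
pair, projection from a point of $I_X$ is an isomorphism $\Gamma_Y\to Q_1$
sending $I_Y$ into $I_U$. Hence $I_Y$ omits more than one point, and so does
$I_V$ by symmetry. When $Q_2$ is a line pair, let $N$ denote its double point.

\smallskip\noindent\emph{Case 2: $Q_2$ is a line pair and $N\in Q_1$.}
Each line contains a singular point other than $N$, so neither is tangent to
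$Q_1$. Choose coordinates with $Q_1=\{w=z^2\}$, $\Gamma_Y=\{z=-1\}$ and
$\Gamma_V=\{z=0\}$. Let $x$ and $-1-u$ be the $z$-coordinates of $p_X$ and
$p_U$, and put $y=w(p_Y)-1$ and $v=w(p_V)$. Collinearity reads
\[
    y=(1+x)u,\qquad v=x(1+u).
\]
The singular values are $0,\infty$ for $y,v$ and $0,-1,\infty$ for $x,u$. For
fixed $x$, the variable $u$ sweeps out a half-line with endpoint $0$ that avoids
$-1$. So $I_U=(0,\infty)$, and by symmetry $I_X=(0,\infty)$. This gives (iii).

\smallskip\noindent\emph{Case 3: $Q_2$ is a line pair, $N\notin Q_1$, and $N$ is
an endpoint of $I_Y$ or $I_V$.}
Put $\sigma=\sigma_N$. Both $R$ and $R^{-1}$ send $(p,N)$ to $(\sigma p,N)$ for
general $p$. By the boundary rule, $N$ is an endpoint of both $I_Y$ and $I_V$,
and $\sigma(I_X)=I_U$. The other endpoints $B$ of $I_Y$ and $A$ of $I_V$ lie on
$Q_1$. The first component of $R(p,B)$ is $B$, so $B$ is an endpoint of $I_U$.
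Likewise $A$ is an endpoint of $I_X$. Thus $I_X$ has the distinct endpoints
$A\in\Gamma_V$ and $\sigma B\in\Gamma_Y$.

Choose a projective parameter $t$ on $Q_1$ with $I_X=(0,\infty)$, $A=0$ and
$\sigma B=\infty$. Then $Q_1\cap\Gamma_V=\{0,-a\}$ and
$Q_1\cap\Gamma_Y=\{\infty,-1/b\}$ for some $a,b\ge0$, where the value $0$
signifies tangency. The M\"obius map $\sigma\sigma_{p_Y}$ fixes $\infty$ and
$-1/b$, and it is a translation if $b=0$. So it has the form
$t\mapsto t+y(1+bt)$. The matrix of $\sigma_p$ is linear in the homogeneous
coordinates of $p$ and degenerates exactly on $Q_1$. Hence $y$ is a projective
parameter on $\Gamma_Y$, with singular values $0,\infty,-1/b$. Similarly,
$\sigma_{p_V}\sigma$ acts on $s=1/t$ by $s\mapsto s+v(1+as)$, where $v$ is a
projective parameter on $\Gamma_V$.

With $x=t(p_X)$ and $u=1/t(\sigma p_U)$, both ranging over $(0,\infty)$, one
obtains
\[
    1/u=x+y+bxy,\qquad 1/x=u+v+auv .
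\]
Letting $x\to0$ in the first equation shows that $y\ge0$ on $I_Y$, so
$I_Y=(0,\infty)$. By symmetry $I_V=(0,\infty)$. This gives (iv).

\smallskip\noindent\emph{Case 4: no endpoint of $I_Y$ or $I_V$ is a singular
point of $Q_2$.}
This covers all remaining configurations. The endpoints $A,A'$ of $I_V$ and
$B,B'$ of $I_Y$ lie on $Q_1$. Projection from $A$ is an isomorphism
$\pi_A\colon\Gamma_Y\to Q_1$, and $R(A,p)=(\pi_A(p),A)$ for general $p$. The
boundary rule, applied first to $R^{-1}$ and then to $R$, shows that $A$ is an
endpoint of $I_X$ and that $\pi_A(I_Y)=I_U$. By symmetry, $I_X$ has endpoints
$A,A'$, the arc $I_U$ has endpoints $B,B'$, and
\begin{equation}\label{eq:proj}
    \pi_A(I_Y)=\pi_{A'}(I_Y)=I_U,\qquad \pi_B(I_V)=\pi_{B'}(I_V)=I_X .
\end{equation}
Suppose that an endpoint is shared, say $A=B$. Then $Q_2$ is smooth. The map
$\pi_A$ permutes $\{B,B'\}$ and fixes $B'$, so it fixes $A$. This means that the
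conics are tangent at $A$. By B\'ezout's theorem, $Q_2$ therefore always cuts
out the divisor $A+A'+B+B'$ on $Q_1$.

Choose a projective parameter $x$ on $Q_1$ with $I_X=(0,\infty)$ such that $I_U$
is $(-1/\alpha,-1)$ with $0<\alpha<1$, or $(-\infty,-1)$, or $(-\infty,0)$. Put
$(\kappa,\tau)=(1,1)$, $(1,0)$ or $(0,0)$ accordingly, and $\alpha=1$ in the
last two cases. For $c\ne0$ define
\begin{align*}
    P_c(t)&=[\,ct(t+\kappa):1+\tau ct:t+\kappa\,],\\
    \widetilde P_c(t)&=[\,ct(t+\kappa):1+\tau ct:-t(1+\tau ct)\,].
\end{align*}
In homogeneous coordinates $[\xi:\eta:\zeta]$, with
$\zeta'=\zeta+\tau\xi-\kappa\eta$, both curves lie on the conic
$\xi\eta=c\,\zeta\zeta'$. Choose these coordinates so that $Q_1$ is parametrized
by $P_\alpha(x)$. The parameter of $\widetilde P_\alpha$ is
$-\zeta/\eta=-(x+\kappa)/(1+\tau\alpha x)$, so
$I_U=\widetilde P_\alpha((0,\infty))$. The endpoints are
\[
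    A=[0:1:\kappa],\quad A'=[1:0:0],\quad B=[0:1:0],\quad B'=[1:0:-\tau].
\]
The form $\xi\eta$ cuts out the same divisor on $Q_1$ as $Q_2$ does. Hence $Q_2$
belongs to the pencil $\xi\eta=\beta\zeta\zeta'$, with $\beta\neq\alpha$. Either
$Q_2$ is smooth and $\beta\ne0,\infty$, or $Q_2$ is the pair of lines
$AA'$, $BB'$ and $\kappa=\tau=\beta=1$. In both cases $P_\beta$ parametrizes
$\Gamma_V$ and $\widetilde P_\beta$ parametrizes $\Gamma_Y$, after cancelling
common factors.

Now use \eqref{eq:proj}. Projection from $A'$ preserves $-\zeta/\eta$, so
$I_Y=\widetilde P_\beta((0,\infty))$. Projection from $B'$ preserves
$\zeta'/\eta$, which equals $t$ at $P_c(t)$, so $I_V=P_\beta((0,\infty))$.
Projection from $B$ preserves $\xi/\zeta$, which equals $ct$ at $P_c(t)$, so
$\beta>0$.

Finally, let $(u,v)=H(x,y)$ be given by \eqref{eq:H}. Differentiating
\eqref{eq:Hrel} gives an identity
$\gamma_X\dd x+\gamma_Y\dd y=\gamma_U\dd u+\gamma_V\dd v$ whose vectors
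$\gamma_T\in\R^3$ represent the points
\[
    P_\alpha(x),\quad\widetilde P_\beta(y),\quad
    \widetilde P_\alpha(u),\quad P_\beta(v).
\]
These four distinct points are therefore collinear. So $R$ coincides with $H$ in
these parameters, which gives (v).
\end{proof}

\section{Applications}\label{sec:applications}

\subsection{Characterizations without densities}

\begin{corollary}\label{cor:laws}
Let $\W_F$ be nonsingular, and let $X$ and $Y$ be independent random variables
with values in $I_X$ and $I_Y$, not both almost surely constant. The components
of $F(X,Y)$ are independent if and only if $X$ and $Y$ have densities
proportional to $e^{\psi_X}$ and $e^{\psi_Y}$ for some $\psi\in\Sol(F)$. These
laws depend on at most three parameters. They depend on three exactly when $F$
is equivalent to $L_\lambda$ with $\lambda>0$ or to a map in
Theorem~\ref{thm:classification}\textup{(ii)--(v)}.
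\end{corollary}

\begin{proof}
Combine Theorems~\ref{thm:regularity} and \ref{thm:classification}.
\end{proof}

Thus the density assumptions in the characterizations of probability laws in
\cite[Section~3]{Gyo26} can be replaced by nondegeneracy. This includes the
restrictions of $\HIp$ to other rectangles treated there. For the Kac--Bernstein,
Lukacs and Matsumoto--Yor maps and for $\HIp$, $\HIIp$ and $\HIIIA$, one obtains
a single proof of the known theorems without assuming densities.

\subsection{Maps of Koudou--Vallois type}

Consider real-analytic diffeomorphisms of the form
\begin{equation}\label{eq:KV}
    F(x,y)=\bigl(\phi(x+y),\ \psi(x)-\phi(x+y)\bigr).
\end{equation}
It is shown in \cite{Gyo26} that such a map preserves the two-parameter family
\begin{equation}\label{eq:two}
    \mu_X(\dd x)\propto e^{-px-q\psi(x)}|\psi'(x)|\dd x,\qquad
    \mu_Y(\dd y)\propto e^{-py}\dd y .
\end{equation}
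It is conjectured there that in rank three, $F$ is a coordinatewise
reparametrization of a map in \cite[Theorem~2.2]{KV12}. The latter are the maps
\eqref{eq:KV} on $(0,\infty)^2$ for which $\phi=\psi$ is, up to positive
rescaling of its argument and value, one of
\begin{equation}\label{eq:KVlist}
    \frac1t,\qquad\frac1{e^t-1},\qquad\log\frac{1+t}t,\qquad
    \log\frac{e^t+\delta-1}{e^t-1}\quad(\delta>0).
\end{equation}

\begin{corollary}\label{cor:KV}
Let \eqref{eq:KV} be a real-analytic diffeomorphism of $(0,\infty)^2$ onto
itself. If $\W_F$ has rank three, then $F$ is a coordinatewise reparametrization
of a map given by \eqref{eq:KVlist}. Otherwise every solution of \eqref{eq:ip}
is purely atomic or belongs to \eqref{eq:two}.
\end{corollary}

\begin{proof}
Call a component of a map \emph{cornered} if there are two adjacent sides of the
domain such that, as either side is approached with the other variable fixed,
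the component converges to an interior point of its interval. This property is
unaffected by reparametrization. Since $u=\phi(x+y)$ and $x=\psi^{-1}(u+v)$, the
first components of both $F$ and $F^{-1}$ are cornered.

In Theorem~\ref{thm:classification}, the only cornered components are the first
components of $G$ and of $K_{a,b}$. Indeed, the components of $L_\lambda$ have
no interior limits. Those of $G^{-1}$ and $M$, and the second component of
$K_{a,b}$, have them on one side only. Those of $H$ have them exactly on two
opposite sides. The components of a periodic conic map have none as
$x\to\pm\infty$, being nonconstant sums of a linear and a periodic function of
$x$.

Since $K_{a,b}^{-1}=K_{b,a}$, it follows that in rank three $F$ is a
reparametrization of some $K_{a,b}$, with no interchange of variables. In the
variables $\Lambda_b(x),\Lambda_b(y),\Lambda_a(u),\Lambda_a(v)$, the map
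$K_{a,b}$ takes the form \eqref{eq:KV} with
$\phi(t)=\psi(t)=\Lambda_a(1/\Lambda_b^{-1}(t))$. This is a rescaling of a
function in \eqref{eq:KVlist}, with $\delta=ab$ when $a,b>0$.

For the last assertion, $F$ has no common leaf. The functions $u(\cdot,y)$,
$u(x,\cdot)$ and $v(x,\cdot)$ are injective. If $v(\cdot,y_0)$ were constant,
the closed curve $F(I_X\times\{y_0\})$ would be a whole horizontal line, although
$u$ omits the value $\phi(y_0)$ on it. So Theorem~\ref{thm:regularity} applies,
and in rank two the family \eqref{eq:two} exhausts $\Sol(F)$.
\end{proof}

\begin{example}
On general intervals the conjecture fails. Take $\phi(t)=e^t$ and
$\psi(t)=e^{t+1}$ on $\R\times(-\infty,1)$, a choice mentioned in \cite{Gyo26}.
Then $u+v=e^{x+1}$ and $u/v=e^y/(e-e^y)$. So $F$ is equivalent to $G^{-1}$ and
has a nonsingular web of rank three. It has no cornered component, and is
therefore not equivalent to any map given by \eqref{eq:KVlist}.
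\end{example}

\end{document}
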